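\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Second and third moments in the hyperelliptic ensemble]{A short proof of the second and third moment formulas in the hyperelliptic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Florea's asymptotic formulas for the second and third moment of $L(1/2,\chi_D)$, where $D$ runs over the monic square-free polynomials of degree $2g+1$ over a fixed field $\mathbb{F}_q$ with $q\equiv 1 \pmod 4$. One argument gives both moments, with the original error terms and with the main terms in the form predicted by Andrade and Keating. It rests on quadratic reciprocity, the functional equation and the Riemann hypothesis for curves. It uses no Poisson summation, Gauss sums or square-free sieve, and no secondary main term has to be evaluated.
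\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of two theorems of Florea \cite{florea} on the moments of quadratic Dirichlet $L$--functions over function fields. Let $\cH_{2g+1}$ be the set of monic square-free polynomials of degree $2g+1$ in $\mathbb{F}_q[T]$, and let $\zeta(s)=(1-q^{1-s})^{-1}$. The theorems are the following.

\begin{theorem}\label{second}
Fix a prime power $q\equiv 1\pmod 4$. For every $\epsilon>0$,
$$\sum_{D\in\cH_{2g+1}} L\big(\tfrac12,\chi_D\big)^2=\frac{q^{2g+1}}{\zeta(2)}\,Q_2(2g+1)+O\big(q^{g(1+\epsilon)}\big),$$
where $Q_2$ is the polynomial of degree $3$ defined in \eqref{Qk} and written out in \eqref{Q2}.
\end{theorem}

\begin{theorem}\label{third}
For $q$ and $\epsilon$ as above,
$$\sum_{D\in\cH_{2g+1}} L\big(\tfrac12,\chi_D\big)^3=\frac{q^{2g+1}}{\zeta(2)}\,Q_3(2g+1)+O\big(q^{\frac{3g}{2}(1+\epsilon)}\big),$$
where $Q_3$ is the polynomial of degree $6$ defined in \eqref{Qk}.
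\end{theorem}

Over $\mathbb{Q}$, the first two moments of this family go back to Jutila \cite{jutila}. Soundararajan \cite{sound} obtained the second and third with a power saving, by applying Poisson summation and extracting a new main term from the square values of the dual variable. His error term for the third moment was reduced by Diaconu, Goldfeld and Hoffstein \cite{dgh}, who used multiple Dirichlet series, and by Young \cite{young}. Conrey, Farmer, Keating, Rubinstein and Snaith \cite{cfkrs} predicted the full main term of every integral moment.

Over $\mathbb{F}_q[T]$ the corresponding prediction is due to Andrade and Keating \cite{ak}. To state it, let $x=(x_1,\dots,x_k)$. For a monic irreducible $P$ of degree $d(P)$ and norm $|P|=q^{d(P)}$, define $\alpha_P=\alpha_P(x)$ and $\beta_P=\beta_P(x)$ by
\begin{equation}\label{alphabeta}
\alpha_P\pm\beta_P=\prod_{j=1}^k\Big(1\mp \frac{x_j^{d(P)}}{\sqrt{|P|}}\Big)^{-1},
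\end{equation}
and put
\begin{equation}\label{AR}
A(x)=\prod_P\bigg(\frac{|P|\alpha_P+1}{|P|+1}\prod_{i\le j}\Big(1-\frac{(x_ix_j)^{d(P)}}{|P|}\Big)\bigg),\qquad R(x)=\frac{A(x)}{\prod_{i\le j}(1-x_ix_j)}.
\end{equation}
The predicted average of $L(1/2,\chi_D)^k$ over $\cH_{2g+1}$ is $Q_k(2g+1)$, where
\begin{equation}\label{Qk}
Q_k(n)=\frac{(-1)^{k(k-1)/2}\,2^k}{k!\,(2\pi i)^k}\oint\cdots\oint R(e^{-z})\,e^{\frac{n-1}{2}(z_1+\dots+z_k)}\,\frac{\Delta(z^2)^2}{(z_1\cdots z_k)^{2k-1}}\,dz_1\cdots dz_k .
\end{equation}
Here $e^{-z}$ and $z^2$ are formed coordinatewise, $\Delta(z)=\prod_{i<j}(z_j-z_i)$, and the integrals are over small circles about $0$. (Replacing $z$ by $z\log q$ gives the normalization of \cite{ak}.)

Florea proved Theorems \ref{second} and \ref{third} for prime $q$. Her proof combines the approximate functional equation with Poisson summation, and its hardest step is the evaluation of the secondary main term. She then compared coefficients with \eqref{Qk}: all four for $k=2$, and the leading one for $k=3$. Bui, Florea and Keating \cite{bfk} extended this method to shifted and twisted moments with $k\le 3$, and reached the predicted main terms in full. Diaconu \cite{diaconu} sharpened Theorem \ref{third} by isolating a term of order $q^{3g/2}$, using the Weyl group multiple Dirichlet series of type $D_4$ and a sieve. For $q$ large in terms of $k$, the prediction follows from the homological stability theorems of \cite{bdpw,mppr}. Thus the statements above are known, and our contribution is the proof.

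The closest method to ours is that of \v{C}ech \cite{cech} over $\mathbb{Q}$, which builds on \cite{dgh}. From these papers we take the plan of continuing the generating series of the shifted moments, computing one residue, and obtaining the others from the functional equation. Like \v{C}ech, we insert no correction factors in the series. He continues it by means of Gauss sums of imprimitive characters and Bochner's tube theorem. Unconditionally, and without aiming for the best exponents, he obtains errors $X^{3/4+\epsilon}$ and $X^{7/8+\epsilon}$ for conductors of size $X$. The errors required here correspond to $X^{1/2+\epsilon}$ and $X^{3/4+\epsilon}$.

Three things keep our argument short. All sums stay indexed by square-free polynomials, so the ordinary functional equation suffices and nothing has to be sieved. The dual variable in that equation is treated as an independent indeterminate, which reduces the analysis to two upper bounds for Euler products. Finally, the symmetry in the shifts is applied directly to Taylor coefficients, where it replaces both the approximate functional equation and the tube theorem.

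\section{Background and setup}

We write $\cH$ for the set of all monic square-free polynomials in $\mathbb{F}_q[T]$, including $1$. The letters $B,D,V$ denote elements of $\cH$, and $P$ denotes a monic irreducible. A polynomial $f$ has degree $d(f)$ and norm $|f|=q^{d(f)}$. We abbreviate $u_P=u^{d(P)}$ and $v_P=v^{d(P)}$.

Throughout, $k\in\{2,3\}$. For $m=(m_1,\dots,m_k)$ we put $|m|=m_1+\dots+m_k$, and $[x^m]G$ is the coefficient of $x^m=x_1^{m_1}\cdots x_k^{m_k}$ in $G$. Series and Euler products are formal power series until values are given to the variables. We take $0<\epsilon<1/2$, and implied constants depend only on $q$ and $\epsilon$.

\subsection{Standard facts about quadratic $L$--functions}
Everything in this subsection can be found in \cite{rosen}. Let $\chi_D(f)=\big(\frac Df\big)$ be the Jacobi symbol. Because $q\equiv1\pmod 4$, quadratic reciprocity reads $\chi_D(B)=\chi_B(D)$. Put
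$$\cL(u,\chi_D)=\prod_P\big(1-\chi_D(P)u_P\big)^{-1},\qquad L(s,\chi_D)=\cL(q^{-s},\chi_D).$$
For $D=1$ we have
\begin{equation}\label{zeta}
\cL(u,\chi_1)^{-1}=\prod_P(1-u_P)=1-qu .
\end{equation}
Let $\lambda=\lambda(D)$ be $1$ if $d(D)$ is even and $0$ if $d(D)$ is odd. For $D\ne1$ we have $\cL(u,\chi_D)=(1-u)^{\lambda}\cL^*(u,\chi_D)$, where $\cL^*$ is a polynomial of degree $d(D)-1-\lambda$ satisfying
\begin{equation}\label{fe}
\cL^*(u,\chi_D)=(\sqrt q\,u)^{d(D)-1-\lambda}\,\cL^*\big(1/(qu),\chi_D\big).
\end{equation}
By Weil's theorem \cite{weil}, every zero of $\cL^*$ has modulus $q^{-1/2}$. We use no other outside results.

\subsection{Preliminary lemmas}
The first lemma puts the functional equation in a form that also covers the trivial character.

\begin{lemma}\label{xi}
Let $B\in\cH$ and $\lambda=\lambda(B)$. Then $\xi_B(u)=(1-qu)^{\lambda}(1-qu^2)\cL(u,\chi_B)$ is a polynomial of degree at most $d(B)+2$, and
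$$\xi_B(u)=-(\sqrt q\,u)^{d(B)+1+\lambda}\,\xi_B\big(1/(qu)\big).$$
\end{lemma}
\begin{proof}
If $v=1/(qu)$, then $1-qu^2=-qu^2(1-qv^2)$ and $(1-u)(1-qu)=qu^2(1-v)(1-qv)$. The first identity settles the case $\xi_1(u)=1-qu^2$. For $B\neq 1$, combine both identities with \eqref{fe}.
\end{proof}

\begin{lemma}\label{swap}
Let $a_P,b_P,c_P$ be power series such that every monomial in $a_P-1$, $b_P$ and $c_P$ has total degree at least $d(P)$. Then
$$\sum_{D\in\cH}\prod_{P\mid D}b_P\prod_{P\nmid D}\big(a_P+\chi_D(P)c_P\big)=\sum_{B\in\cH}\prod_{P\mid B}c_P\prod_{P\nmid B}\big(a_P+\chi_B(P)b_P\big).$$
\end{lemma}
\begin{proof}
Expand the products. By reciprocity, each side is the sum of $\chi_D(B)\prod_{P\mid D}b_P\prod_{P\mid B}c_P\prod_{P\nmid BD}a_P$ over coprime $B,D\in\cH$.
\end{proof}

\begin{lemma}\label{primes}
For $V\in\cH$ with $V\ne1$, and for $n\ge1$, we have $\sum_{d(P)=n}\chi_V(P)\ll d(V)^{1-\epsilon}q^{n(1+\epsilon)/2}$.
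\end{lemma}
\begin{proof}
The polynomial $\cL(u,\chi_V)$ has fewer than $d(V)$ inverse roots, each of modulus at most $\sqrt q$. Hence $[u^n]\log\cL(u,\chi_V)\ll d(V)q^{n/2}$. By the Euler product, this coefficient differs from our sum by $O(q^{n/2})$, the contribution of the primes of degree at most $n/2$. So the sum is $O(d(V)q^{n/2})$, and trivially it is also $O(q^n)$. Multiply the $(1-\epsilon)$th power of the first bound by the $\epsilon$th power of the second.
\end{proof}

\subsection{Outline of the proof}
We collect the shifted moments in a power series $Z(x,u)$. Lemma \ref{swap} turns $Z$ into a weighted sum of the functions $\cL(u,\chi_B)$. The term $B=1$ has a pole, and in section \ref{main} we compute its residue. This is the only main term that we evaluate.

Lemma \ref{xi} relates $Z$ to a dual series $K$, and Lemma \ref{swap} turns $K$ into a sum over $V\in\cH$. We bound the term $V=1$ in section \ref{secondary} and the other terms in section \ref{error}. In section \ref{shifted} these bounds are transferred back to the coefficients of $x^mu^{2g+1}$. They are useful only when $|m|$ is not too large, but by symmetry we may assume that every $m_j\le g$. The same symmetry supplies the remaining residues. In section \ref{last} we let the shifts tend to zero.

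\subsection{Setup of the problem}\label{setup}
Define
$$Z(x,u)=\sum_{D\in\cH}u^{d(D)}\prod_{j=1}^k\cL\Big(\frac{x_j}{\sqrt q},\chi_D\Big),\qquad S_g(x)=\frac1{q^{2g+1}}\sum_{D\in\cH_{2g+1}}\prod_{j=1}^k\cL\Big(\frac{x_j}{\sqrt q},\chi_D\Big).$$
Each $S_g$ is a polynomial, and the moment we want is $q^{2g+1}S_g(1,\dots,1)$. The series $S(x,t)=\sum_{g\ge0}S_g(x)t^g$ satisfies
\begin{equation}\label{oddpart}
S(x,q^2u^2)=\frac{Z(x,u)-Z(x,-u)}{2qu}.
\end{equation}

By \eqref{alphabeta} and Lemma \ref{swap},
$$Z=\sum_{D\in\cH}\prod_{P\mid D}u_P\prod_{P\nmid D}\big(\alpha_P+\chi_D(P)\beta_P\big)=\sum_{B\in\cH}\prod_{P\mid B}\beta_P\prod_{P\nmid B}\big(\alpha_P+\chi_B(P)u_P\big).$$
From \eqref{zeta} we have
\begin{equation}\label{euler}
(1-qu^2)\cL(u,\chi_B)=\prod_{P\mid B}(1-u_P^2)\prod_{P\nmid B}\big(1+\chi_B(P)u_P\big).
\end{equation}
Taking this factor out of the $B$th term gives
\begin{equation}\label{Z}
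Z=\sum_{B\in\cH}(1-qu^2)\cL(u,\chi_B)\,C_B(x,u),\qquad C_B=\prod_{P\mid B}\frac{\beta_P}{1-u_P^2}\prod_{P\nmid B}\Big(1+\frac{\alpha_P-1}{1+\chi_B(P)u_P}\Big).
\end{equation}
The degrees of the monomials in $\beta_P$ are odd multiples of $d(P)$, and those in $\alpha_P-1$ are positive even multiples of $d(P)$. Therefore
\begin{equation}\label{support}
[x^m]C_B=0\quad\text{unless}\quad d(B)\le|m|\ \text{ and }\ d(B)\equiv|m|\pmod 2 .
\end{equation}

Now let $v$ be a new indeterminate, and define the dual series
\begin{equation}\label{K}
K(x,u,v)=\sum_{B\in\cH}(\sqrt q\,u)^{d(B)}(1-qv^2)\cL(v,\chi_B)\,C_B(x,u).
\end{equation}
Apply \eqref{euler} with $v$ in place of $u$, and note that
$$\frac{1\pm v_P}{1\pm u_P}=\frac{(1-u_Pv_P)\pm(v_P-u_P)}{1-u_P^2}.$$
The $B$th term of \eqref{K} becomes $\prod_{P\mid B}c_P\prod_{P\nmid B}(a_P+\chi_B(P)b_P)$, where
\begin{equation}\label{abc}
a_P=1+(\alpha_P-1)\frac{1-u_Pv_P}{1-u_P^2},\quad b_P=v_P+(\alpha_P-1)\frac{v_P-u_P}{1-u_P^2},\quad c_P=\sqrt{|P|}\,u_P\beta_P\frac{1-v_P^2}{1-u_P^2}.
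\end{equation}
A second use of Lemma \ref{swap} gives
\begin{equation}\label{KV}
K=\sum_{V\in\cH}K_V,\qquad K_V=\prod_{P\mid V}b_P\prod_{P\nmid V}\big(a_P+\chi_V(P)c_P\big).
\end{equation}

We will bound the coefficients of such series by \emph{truncation}, that is, by keeping only the primes of degree at most $N$ and the $V$ composed of them. This leaves a finite sum of finite products and changes no coefficient of total degree at most $N$. So if the truncations are holomorphic on a closed polydisc and bounded there uniformly in $N$, then Cauchy's inequality holds for the coefficients of the formal series.

\section{Main term}\label{main}

Here we find the behaviour of $S(x,t)$ at $t=1$.

\begin{lemma}\label{mainterm}
\textup{(a)} The function $A(x)$ is holomorphic for $\max_j|x_j|<q^{1/4}$, and $A(1,\dots,1)>0$.

\textup{(b)} For each $m$, the series $[x^m](1-t)S(x,t)$ converges for $|t|<q^2$, and its value at $t=1$ is $[x^m]R(x)/\zeta(2)$.
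\end{lemma}
\begin{proof}
(a) If $|x_j|\le q^\delta$ with $0\le\delta<1/4$, then $\alpha_P=1+|P|^{-1}\sum_{i\le j}(x_ix_j)^{d(P)}+O(|P|^{4\delta-2})$. So the factor at $P$ in \eqref{AR} is $1+O(|P|^{4\delta-2})$, and the product converges absolutely and uniformly. At $(1,\dots,1)$ every factor is positive.

(b) Only finitely many $B$ contribute to $[x^m]Z$ in \eqref{Z}. Each $[x^m]C_B$ involves only primes of degree at most $|m|$, so it is holomorphic for $|u|<1$. Also $\cL(u,\chi_B)$ is a polynomial, except for $\cL(u,\chi_1)=(1-qu)^{-1}$. Hence $(1-q^2u^2)[x^m]Z$ is holomorphic for $|u|<1$, vanishes at $u=-1/q$, and equals $2(1-1/q)[x^m]C_1(x,1/q)$ at $u=1/q$. By \eqref{zeta},
$$C_1(x,1/q)=\prod_P\frac{|P|\alpha_P+1}{|P|+1}=R(x).$$
Since $1-1/q=1/\zeta(2)$, the claim follows from \eqref{oddpart}.
\end{proof}

\section{The secondary term $V=1$}\label{secondary}

The term $K_1$ plays the part of the square values of the dual variable in \cite{sound,florea}. We only need to remove its first poles and bound what is left.

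\begin{lemma}\label{Vone}
We have $[x^mu^nv^l]\Big(K_1\prod_{j=1}^k(1-qux_j)\Big)\ll q^{(n+l)/2+\epsilon|m|}$.
\end{lemma}
\begin{proof}
By \eqref{zeta} and \eqref{KV}, the series in question is
\begin{equation}\label{Kone}
\prod_P\Big((a_P+c_P)\prod_{j=1}^k\big(1-(ux_j)^{d(P)}\big)\Big).
\end{equation}
Let $|x_j|\le q^{-\epsilon}$ and $|u|,|v|\le q^{-1/2}$. Then $\alpha_P=1+O(|P|^{-1-\epsilon})$ and $\beta_P=|P|^{-1/2}\sum_jx_j^{d(P)}+O(|P|^{-3/2})$, so \eqref{abc} gives
$$a_P+c_P=1+\sum_{j=1}^k(ux_j)^{d(P)}+O(|P|^{-1-\epsilon}).$$
Since $|ux_j|^{d(P)}\le|P|^{-1/2-\epsilon}$, the factor at $P$ in \eqref{Kone} is $1+O(|P|^{-1-\epsilon})$. The truncations of \eqref{Kone} are therefore uniformly bounded on this polydisc, and Cauchy's inequality gives the lemma.
\end{proof}

\section{Bounding the error from $V\neq1$}\label{error}

This is the only place where Weil's theorem enters. The argument is a crude form of Littlewood's deduction of the Lindel\"of hypothesis from the Riemann hypothesis.

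\begin{lemma}\label{Vnotone}
We have $[x^mu^nv^l](K-K_1)\ll q^{|m|/2+l+\epsilon(n+l)}$.
\end{lemma}
\begin{proof}
Let $|x_j|\le q^{-1/2}$, $|u|\le q^{-\epsilon}$ and $|v|\le q^{-1-\epsilon}$. Then $\alpha_P-1\ll|P|^{-2}$, $\beta_P\ll|P|^{-1}$ and $|1-u_P^2|\gg1$, so
$$a_P=1+O(|P|^{-2}),\qquad b_P\ll|P|^{-1-\epsilon},\qquad c_P\ll|P|^{-1/2-\epsilon}.$$
Let $V\ne1$. Since $c_P$ depends on $P$ only through $d(P)$, Lemma \ref{primes} shows that, uniformly in $N$,
$$\sum_{d(P)\le N}\chi_V(P)c_P\ll d(V)^{1-\epsilon}\sum_{n\ge1}q^{-n\epsilon/2}\ll d(V)^{1-\epsilon}.$$
We have $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$ for all complex $z$, and $\sum_P(|a_P-1|+|c_P|^2)\ll1$. It follows that
$$\prod_{\substack{d(P)\le N\\P\nmid V}}\big|a_P+\chi_V(P)c_P\big|\le\exp\big(O(d(V)^{1-\epsilon})\big)\ll|V|^{\epsilon/2}.$$
On this polydisc, every truncation of $\sum_{V\ne1}K_V$ is thus
$$\ll\sum_{V\in\cH}|V|^{\epsilon/2}\prod_{P\mid V}|b_P|=\prod_P\big(1+O(|P|^{-1-\epsilon/2})\big)\ll1 .$$
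Cauchy's inequality completes the proof.
\end{proof}

\section{The shifted moments}\label{shifted}

For $J\subseteq\{1,\dots,k\}$ put $x_J=\prod_{j\in J}x_j$, and let $\sigma_Jx$ be the point obtained from $x$ by inverting the coordinates indexed by $J$. In this section we prove the following.

\begin{lemma}\label{recipe}
Suppose that $|x_1|=\dots=|x_k|=1$ and that the $2^k$ numbers $x_J^2$ are distinct. Then, uniformly in $x$,
$$S_g(x)=\frac1{\zeta(2)}\sum_{J}x_J^{2g}R(\sigma_Jx)+O\big(q^{(k/2-2+\epsilon)g}\big).$$
\end{lemma}

To do so, we clear the expected poles of $S$ by setting
$$F(x,t)=S(x,t)\prod_{J\subseteq\{1,\dots,k\}}(1-tx_J^2),$$
and we first bound the coefficients of $F$.

\begin{lemma}\label{coeff}
We have $[x^mt^g]F\ll q^{\epsilon(|m|+g)}\big(q^{-g}+q^{|m|/2-2g}\big)$.
\end{lemma}
\begin{proof}
Coefficient bounds of the kind used here are preserved when a series is multiplied by a fixed polynomial, since the indices move by a bounded amount.

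Let $\Pi=\prod_j(1-q^2u^2x_j^2)$. As $\Pi$ is even in $x$, property \eqref{support} also holds for $\Pi C_B$. Fix $m$, and let $\lambda$ be $1$ if $|m|$ is even and $0$ otherwise. Then every $B$ with $[x^m](\Pi C_B)\ne0$ has $\lambda(B)=\lambda$ and $d(B)\le|m|$. So \eqref{Z} and \eqref{K} give
\begin{align}
(1-qu)^\lambda[x^m](\Pi Z)&=\sum_{d(B)\le|m|}\xi_B(u)\,[x^m](\Pi C_B),\label{Zm}\\
(1-qv)^\lambda[x^m](\Pi K)&=\sum_{d(B)\le|m|}(\sqrt q\,u)^{d(B)}\xi_B(v)\,[x^m](\Pi C_B).\label{Km}
\end{align}
Let $\kappa(n,l)$ be the coefficient of $u^nv^l$ in \eqref{Km}, with $\kappa(n,l)=0$ for $n<0$. By Lemmas \ref{Vone} and \ref{Vnotone},
$$\kappa(n,l)\ll q^{\epsilon(|m|+n+l)}\big(q^{(n+l)/2}+q^{|m|/2+l}\big).$$
By Lemma \ref{xi}, the expression \eqref{Km} is a polynomial in $v$ of degree at most $|m|+2$, so we may substitute $v=1/(qu)$ in it. By the same lemma, multiplying the result by $-(\sqrt q\,u)^{1+\lambda}$ gives \eqref{Zm}. The coefficient of $u^n$ in \eqref{Zm} is therefore
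$$-q^{(1+\lambda)/2}\sum_{l=0}^{|m|+2}q^{-l}\kappa(n+l-1-\lambda,\,l)\ll q^{\epsilon(4|m|+n)}\big(q^{n/2}+q^{|m|/2}\big).$$
For either value of $\lambda$, the same bound follows for the coefficient of $x^mu^n$ in $Z\prod_J(1-q^2u^2x_J^2)$, because $(1-qu)^\lambda\,\Pi$ divides the product over $J$. By \eqref{oddpart}, for $n=2g+1$ this coefficient is $q^{2g+1}[x^mt^g]F$. Replacing $\epsilon$ by $\epsilon/4$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{recipe}]
The functional equation \eqref{fe} gives $S_g(x)=x_J^{2g}S_g(\sigma_Jx)$, that is,
\begin{equation}\label{symmetry}
S(x,t)=S(\sigma_Jx,\,tx_J^2).
\end{equation}
The substitution $(x,t)\mapsto(\sigma_{\{j\}}x,tx_j^2)$ interchanges $tx_J^2$ and $tx_{J\cup\{j\}}^2$ for each $J$ not containing $j$, so it fixes $F$ as well. In other words, $[x^mt^g]F$ is unchanged when $m_j$ is replaced by $2g-m_j$.

For given $g$, it follows that at most $(2g+1)^k$ of these coefficients are non-zero, and that each of them equals one with all $m_j\le g$, hence with $|m|\le kg$. Put $\theta=2-k/2$, which is $1$ or $1/2$. Lemma \ref{coeff} now gives
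$$[x^mt^g]F\ll q^{(-\theta+\epsilon)g}\qquad\text{for all }m .$$
As $\epsilon$ is arbitrary, the series $F$ converges absolutely and is bounded for $|x_j|\le1$, $|t|\le q^{\theta-\epsilon}$. Note that $q^{\theta-\epsilon}>1$. By Lemma \ref{mainterm}(b),
\begin{equation}\label{Fone}
F(x,1)\prod_{i\le j}(1-x_ix_j)=\frac{A(x)}{\zeta(2)}\prod_{J\ne\emptyset}(1-x_J^2)
\end{equation}
as power series in $x$. Both sides converge absolutely for $|x_j|\le1$, so \eqref{Fone} holds at all such points.

Now let $x$ satisfy the hypotheses of the lemma. Then $x_ix_j\ne1$ for all $i\le j$, and every $\sigma_Jx$ satisfies the hypotheses too. The function $S(x,t)=F(x,t)/\prod_J(1-tx_J^2)$ is meromorphic for $|t|<q^\theta$, with at most simple poles at the points $t=x_J^{-2}$ of the unit circle. By \eqref{Fone}, its polar part at $t=1$ is $R(x)/(\zeta(2)(1-t))$. By \eqref{symmetry}, its polar part at $t=x_J^{-2}$ is then $R(\sigma_Jx)/(\zeta(2)(1-tx_J^2))$. The residue theorem gives
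$$S_g(x)=\frac1{\zeta(2)}\sum_Jx_J^{2g}R(\sigma_Jx)+\frac1{2\pi i}\oint_{|t|=q^{\theta-\epsilon}}\frac{F(x,t)}{\prod_J(1-tx_J^2)}\,\frac{dt}{t^{g+1}} .$$
On the contour we have $|1-tx_J^2|\ge q^{\theta-\epsilon}-1$. So the integral is $O(q^{(-\theta+\epsilon)g})$, uniformly in $x$.
\end{proof}

\section{Proof of Theorems \ref{second} and \ref{third}}\label{last}

It remains to let $x$ tend to $(1,\dots,1)$. We use the residue identity of \cite[Lemma 2.5.2]{cfkrs}, and include its proof.

Fix $g$, and take $x=e^{-w}$ with $w_j=2^j\eta\sqrt{-1}$. Lemma \ref{recipe} applies for all small $\eta>0$. In terms of the symmetric function $W(z)=R(e^{-z})e^{g(z_1+\dots+z_k)}$, the sum over $J$ in that lemma is $e^{-g(w_1+\dots+w_k)}$ times
\begin{equation}\label{residues}
\sum_{\pm}W(\pm w_1,\dots,\pm w_k)=\frac{(-1)^{k(k-1)/2}\,2^k}{k!\,(2\pi i)^k}\oint\cdots\oint\frac{W(z)\,\Delta(z^2)^2\,z_1\cdots z_k}{\prod_{i,j}(z_i^2-w_j^2)}\,dz_1\cdots dz_k .
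\end{equation}
Here the signs are independent, and the contours are small fixed circles enclosing all the $\pm w_j$. To check \eqref{residues}, note that the numerator of the integrand is holomorphic near $0$ and vanishes when $z_i^2=z_j^2$ for some $i\ne j$. So the only residues come from the $k!$ permutations of each point $(\pm w_1,\dots,\pm w_k)$. At such a point $z$ the residue is
$$\frac{W(z)\,\Delta(z^2)^2\,z_1\cdots z_k}{\prod_i\big(2z_i\prod_{j\ne i}(z_i^2-z_j^2)\big)}=\frac{(-1)^{k(k-1)/2}}{2^k}\,W(z),$$
as required.

As $\eta\to0$, the right side of \eqref{residues} tends to $Q_k(2g+1)$. Since the error in Lemma \ref{recipe} is uniform in $x$, we conclude that for $k=2,3$,
$$\sum_{D\in\cH_{2g+1}}L\big(\tfrac12,\chi_D\big)^k=\frac{q^{2g+1}}{\zeta(2)}\,Q_k(2g+1)+O\big(q^{(k/2+\epsilon)g}\big).$$

Finally we find the degree of $Q_k$. The function
$$H(z)=A(e^{-z})\prod_{i\le j}\frac{z_i+z_j}{1-e^{-z_i-z_j}}$$
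is holomorphic near $0$, with $H(0)=A(1,\dots,1)>0$. Since $\prod_{i\le j}(z_i+z_j)=2^kz_1\cdots z_k\,\Delta(z^2)/\Delta(z)$, formula \eqref{Qk} says that
\begin{equation}\label{Qcoeff}
Q_k(n)=\frac{(-1)^{k(k-1)/2}}{k!}\,\big[(z_1\cdots z_k)^{2k-1}\big]\Big(\Delta(z)\Delta(z^2)H(z)\,e^{\frac{n-1}2(z_1+\dots+z_k)}\Big).
\end{equation}
The polynomial $\Delta(z)\Delta(z^2)$ is homogeneous of degree $3k(k-1)/2$. So only the terms of degree $r=k(k+1)/2$ in the product of the other two factors contribute, and $Q_k$ is a polynomial of degree at most $r$. Expanding the two Vandermonde determinants shows that its coefficient of $n^r$ is
$$\frac{(-1)^{k(k-1)/2}}{2^r}\,H(0)\,\det\Big(\frac1{(2k-1-i-2j)!}\Big)_{0\le i,j<k},$$
where $1/(-1)!=0$. The determinant is $-1/3$ for $k=2$ and $-1/45$ for $k=3$. Hence $Q_2$ has degree $3$ and leading coefficient $A(1,1)/24$, while $Q_3$ has degree $6$ and leading coefficient $A(1,1,1)/2880$. This proves both theorems. \qed

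\begin{remark}
Formula \eqref{Qcoeff} gives every coefficient of $Q_k$ explicitly. For example, let $A_0,A_1,A_{12},\dots$ be the value and the partial derivatives of $A(e^{-z_1},e^{-z_2})$ at $z=0$. Then
\begin{equation}\label{Q2}
Q_2(n)=\frac{(n+1)(n+2)(n+3)}{24}A_0+\frac{3n^2+12n+11}{12}A_1+\frac{n+2}{2}A_{12}+\frac{3A_{112}-A_{111}}6 .
\end{equation}
After rescaling $z$ by $\log q$, this is the conjectured cubic displayed in the introduction of \cite{florea}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ak} J.~C. Andrade and J.~P. Keating, \emph{Conjectures for the integral moments and ratios of $L$-functions over function fields}, J. Number Theory 142 (2014), 102--148.

\bibitem{bdpw} J.~Bergstr\"om, A.~Diaconu, D.~Petersen and C.~Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem{bfk} H.~M. Bui, A.~Florea and J.~P. Keating, \emph{The Ratios Conjecture and upper bounds for negative moments of $L$-functions over function fields}, arXiv:2109.10396.

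\bibitem{cech} M.~\v{C}ech, \emph{Moments of real Dirichlet $L$-functions and multiple Dirichlet series}, arXiv:2402.07473.

\bibitem{cfkrs} J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein and N.~C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005), 33--104.

\bibitem{diaconu} A.~Diaconu, \emph{On the third moment of $L(\frac12,\chi_d)$ I: the rational function field case}, arXiv:1801.00486.

\bibitem{dgh} A.~Diaconu, D.~Goldfeld and J.~Hoffstein, \emph{Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. 139 (2003), 297--360.

\bibitem{florea} A.~Florea, \emph{The second and third moment of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, arXiv:1507.02640.

\bibitem{jutila} M.~Jutila, \emph{On the mean value of $L(\frac12,\chi)$ for real characters}, Analysis 1 (1981), 149--161.

\bibitem{mppr} J.~Miller, P.~Patzt, D.~Petersen and O.~Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

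\bibitem{rosen} M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{sound} K.~Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000), 447--488.

\bibitem{weil} A.~Weil, \emph{Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}, Hermann, Paris, 1948.

\bibitem{young} M.~P. Young, \emph{The third moment of quadratic Dirichlet $L$-functions}, arXiv:1203.4457.

\end{thebibliography}

\end{document}
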